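# Random networks with sublinear preferential attachment: A short proof for the giant component

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dereich and Mörters showed that the preferential attachment network with concave attachment rule $f$ has no giant component precisely when one of a family of operators $A_\alpha$ has spectral radius at most one. We give a short, self-contained proof, which covers every attachment rule and includes the critical case. It also yields their theorems on the size of the giant component, on the distribution of component sizes and on robustness. The operators turn out to have rank two, and only $\alpha=\frac12$ matters. The criterion and the percolation threshold therefore become explicit for nonlinear rules as well.

## 1. Introduction

### 1.1. Motivation and background

In the networks popularised by Barabási and Albert [3], vertices arrive one at a time and favour neighbours of high degree. Dereich and Mörters [6, 7] studied a version in which the preference is given by a concave function of the degree, and in [7] they determined exactly when a giant component exists.

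Their proof has three parts. Neighbourhoods in the network are coupled, through an intermediate tree, to a killed multitype branching random walk. Survival of this walk is decided by means of the Krein–Rutman theorem, spectral perturbation theory and a change of measure. Finally, large components are merged by raising the attachment rule from $f-\varepsilon$ to $f$, which requires continuity of the survival probability in $f$.

We know of no other proof for general concave rules. Later work has isolated conditions under which a local limit determines the giant component; see van der Hofstad [11] and Alimohammadi, Borgs and Saberi [2]. Hazra, van der Hofstad and Ray [10] use [2] to find the percolation threshold of affine models with fixed outdegree. That route needs a local limit theorem, an expansion estimate and continuity of the survival probability, and it adapts the change of measure of [7].

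We keep the three parts and replace each by an elementary argument.

* **The local limit is computed directly.** The network is a union of independent stars, so the probability of seeing a given neighbourhood is a product. Fatou's lemma gives limiting lower bounds that sum to one. Hence cycles, very old vertices and coupling errors never have to be estimated.
* **Survival follows from a symmetry.** Cutting ancestral lines wherever a left step is followed by a right step gives a branching random walk with a single type. Its intensity, weighted by $e^{-x/2}$, is symmetric, and this produces a supercritical Galton–Watson process.
* **The growth of the network does the sprinkling.** The last $\varepsilon N$ vertices join the large components present at time $(1-\varepsilon)N$. The local limit is the same at both times, so no continuity statement is needed.

Several ingredients are borrowed. The limiting tree, the supermartingale in Lemma 3.3 and the series $a$ below come from [7]. So does the monotonicity in Lemma 2.2, which we prove by the path switching of Karlin and McGregor [12] instead of urn couplings. Embedding a Galton–Watson process in a branching random walk is a classical device; see Kingman [13] and Biggins [4]. Related embeddings are used for preferential attachment in [15] and in the robust case of [10]. The union bound in Section 4 goes back to Ajtai, Komlós and Szemerédi [1], and young vertices serve as connectors in, for example, [8, 14]. The Lipschitz bound in Section 6 is standard; see [5].

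### 1.2. The model

An *attachment rule* is a concave function $f\colon\{0,1,\dots\}\to(0,\infty)$ such that $f(0)\le1$ and all increments $\Delta f(k)=f(k+1)-f(k)$ are smaller than one. Such a function is nondecreasing, and $\gamma:=\lim f(k)/k=\inf\Delta f$ exists.

Start from the graph $\mathcal G_1$ with one vertex and no edges. Write $\mathcal Z[m,n]$ for the indegree of $m$ in $\mathcal G_n$. Given $\mathcal G_n$, form $\mathcal G_{n+1}$ by adding the vertex $n+1$ and, independently for each $m\le n$, the edge $n+1\to m$ with probability $f(\mathcal Z[m,n])/n$. The processes $\mathcal Z[m,\cdot\,]$, $m\ge1$, are thus independent Markov chains.

Components refer to the undirected graph. Let $\mathcal C_N(v)$ be the component of $v$ in $\mathcal G_N$, and let $\mathcal C^{(1)}_N,\mathcal C^{(2)}_N$ be the two largest components. A *giant component exists* if $\#\mathcal C_N^{(1)}/N$ tends in probability to a positive constant.

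### 1.3. Statement of the main results

Let $(Z_t)$ be the pure birth process with generator $Lg=f\,\Delta g$. It starts in $0$, or in $k$ when we write $\mathbb E^k$. Denote its birth times by $T_1<T_2<\cdots$ and put $\varphi(t)=\mathbb E f(Z_t)$.

Let $Z^{[\tau]}$ be the process conditioned on a birth at time $\tau\ge0$. This means that the law of the path before $\tau$ is weighted by $f(Z_\tau)/\varphi(\tau)$, a birth is inserted at $\tau$, and the process then continues with generator $L$. Put

$$
\mathsf M(t)=\int_0^te^{-s}\varphi(s)\,ds,\qquad \mathsf M^\ell(t)=\mathbb EZ_t,\qquad \mathsf M^\tau(t)=\mathbb EZ^{[\tau]}_t-\mathbf 1\{t\ge\tau\},
$$

and $\mathsf M^\infty=\lim_{\tau\to\infty}\mathsf M^\tau$, which exists by Lemma 2.2. The *type space* is $\mathcal S=\{\ell\}\cup[0,\infty]$, where $\ell$ is an isolated point. For $0<\alpha<1$ and $g\in\mathbf C(\mathcal S)$ let

$$
A_\alpha g(\tau)=\int_0^\infty g(t)e^{\alpha t}\,d\mathsf M(t)+g(\ell)\int_0^\infty e^{-\alpha t}\,d\mathsf M^\tau(t).
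$$

We call $A_\alpha$ *well defined* if the integrals converge and it maps $\mathbf C(\mathcal S)$ into itself. Finally, define two numbers in $(0,\infty]$ by

$$
a=\mathbb E\sum_{i\ge1}e^{-T_i/2}=\sum_{i\ge1}\ \prod_{l=0}^{i-1}\frac{f(l)}{f(l)+\frac12},
$$

$$
b=\mathbb E\sum_{i\ne j}e^{-(T_i+T_j)/2}=2\sum_{1\le i<j}\ \prod_{l=0}^{i-1}\frac{f(l)}{f(l)+1}\ \prod_{l=i}^{j-1}\frac{f(l)}{f(l)+\frac12}.
$$

The series arise because the holding times of $Z$ are independent exponential variables with rates $f(0),f(1),\dots$.

**Theorem 1.1 (Existence of a giant component).** *For every attachment rule the following are equivalent.*

*(i) No giant component exists.*

*(ii) For some $0<\alpha<1$, the operator $A_\alpha$ is compact on $\mathbf C(\mathcal S)$ and has spectral radius $\rho(A_\alpha)\le1$.*

*(iii) $a+\sqrt b\le1$.*

The equivalence of (i) and (ii) is Theorem 1.1 of [7]. For nonlinear rules, condition (iii) is to our knowledge new. It closes the gap between the necessary and the sufficient condition in Proposition 1.10 of [7].

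The *percolated network* is obtained by keeping each edge independently with probability $q$. The giant component is *robust* if the percolated network has one for every $0<q<1$.

**Theorem 1.2 (Percolation).** *The percolated network has a giant component if and only if $q(a+\sqrt b)>1$. Robustness holds if and only if $\gamma\ge\frac12$.*

The remaining results involve the *idealized branching random walk* (IBRW) of [7]. Its particles have a position in $\mathbb R$ and a type, and its root has type $\ell$. Particles reproduce independently, and each has two independent families of children.

* *Left children* lie at distances forming a Poisson process with intensity $d\mathsf M$. The type of a left child is its distance from the parent.
* *Right children* have type $\ell$. If the parent has type $\ell$, their distances from it are the birth times of a copy of $Z$. If the parent has type $\tau\geq 0$, they are the birth times other than $\tau$ of a copy of $Z^{[\tau]}$.

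Place the root at minus a standard exponential variable, and delete every particle in $(0,\infty)$ together with its descendants. What remains is the *idealized neighbourhood tree* $\mathfrak T$. Put $p(f)=\mathbb P(\#\mathfrak T=\infty)$.

**Theorem 1.3 (Size of the giant component).** *In probability, $\#\mathcal C^{(1)}_N/N\to p(f)$ and $\#\mathcal C^{(2)}_N/N\to0$.*

**Theorem 1.4 (Empirical distribution of component sizes).** *For each $k\ge1$, the proportion of vertices $v\le N$ with $\#\mathcal C_N(v)=k$ tends to $\mathbb P(\#\mathfrak T=k)$ in probability.*

The robustness criterion and the last two theorems are Theorems 1.6, 1.8 and 1.9 of [7].

### 1.4. Examples

**Linear rules.** Let $f(k)=\gamma k+\beta$ with $\gamma<\frac12$, and put $g(k)=f(k)f(k+1)$. Then $Lf=\gamma f$ and $Lg=2\gamma g$, so that $\mathbb E^kf(Z_t)=f(k)e^{\gamma t}$ and $\mathbb Eg(Z_t)=\beta(\beta+\gamma)e^{2\gamma t}$. Hence $a=\beta/(\frac12-\gamma)$. By the Markov property at $T_i$,

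$$
b=\frac2{\frac12-\gamma}\,\mathbb E\sum_{i\ge1}f(i)e^{-T_i}=\frac2{\frac12-\gamma}\int_0^\infty e^{-t}\,\mathbb Eg(Z_t)\,dt=\frac{\beta(\beta+\gamma)}{(\frac12-\gamma)^2}.
$$

A giant component therefore exists exactly when $\beta>(\frac12-\gamma)^2/(1-\gamma)$, in agreement with Proposition 1.3 of [7].

**A nonlinear rule.** For an attachment rule with $f(0)=\beta_0$ and $f(k)=\beta_1$ for all $k\ge1$, both series are geometric. A giant component exists exactly when

$$
\frac{\beta_0(1+2\beta_1)}{1+2\beta_0}+\sqrt{\frac{\beta_0\beta_1(1+\beta_1)}{1+\beta_0}}>\frac12 .
$$

### 1.5. Overview

Section 2 contains three lemmas on degree evolutions. In Section 3 we decide when $\mathfrak T$ can be infinite, and in Section 4 we merge large components. Sections 5 and 6 treat the mean and the variance of the number of vertices in large components. The theorems are deduced in Sections 7 and 8. No result of [7] is used.

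Constants $C$ depend only on $f$ and may vary. Events hold *with high probability* if their probabilities tend to one as $N\to\infty$.

## 2. Properties of the degree evolution process

### 2.1. A moment bound

Put $\kappa=\max\{\Delta f(0),\frac12\}<1$, so that $f(k)\le\kappa(k+2)$. In particular, $Z$ does not explode. For nondecreasing $g\ge0$, stopping at $T_n$ and letting $n\to\infty$ gives Dynkin's formula

$$
\mathbb E^kg(Z_t)=g(k)+\int_0^t\mathbb E^kLg(Z_s)\,ds. \tag{2.1}
$$

For example, $d\mathsf M^\ell(t)=\varphi(t)\,dt$.

**Lemma 2.1.** *Let $w(k)=(k+2)(k+3)$. Then $\mathbb E^kw(Z_t)\le w(k)e^{2\kappa t}$ and $\mathbb Ew(\mathcal Z[m,n])\le C(n/m)^{2\kappa}$.*

*Proof.* We have $Lw(k)=2f(k)(k+3)\le2\kappa w(k)$. So $e^{-2\kappa t}w(Z_t)$ is a nonnegative local supermartingale, which gives the first bound. For the second, the step from $n$ to $n+1$ multiplies $\mathbb Ew(\mathcal Z[m,n])$ by at most $1+2\kappa/n$. ∎

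Since $f^2\le w$, it follows that

$$
\varphi(t)\le Ce^{\kappa t},\qquad\mathbb Ef(\mathcal Z[m,n])\le C(n/m)^\kappa. \tag{2.2}
$$

Thus $\Lambda:=\mathsf M(\infty)$ is finite, and every generation of $\mathfrak T$ is almost surely finite.

### 2.2. The conditioned birth process

The set of birth times of $Z$ in $(0,t)$ has density

$$
j_t(I)=\prod_{i=0}^{k-1}f(i)\ \prod_{i=0}^ke^{-f(i)(t_{i+1}-t_i)}\qquad\text{at } I=\{t_1<\dots<t_k\},
$$

where $t_0=0$ and $t_{k+1}=t$. Here and below, the density of a random finite set refers to Lebesgue measure on increasing $k$-tuples, summed over $k\ge0$. By the definition of $Z^{[\tau]}$, for $0<\tau<t$ its birth times in $(0,t)\setminus\{\tau\}$ have density

$$
j_t(I\cup\{\tau\})/\varphi(\tau). \tag{2.3}
$$

Multiplying by $\varphi(\tau)$, integrating over $\tau$ and letting $t\to\infty$, we obtain for measurable $G\ge0$

$$
\int_0^\infty\!\!\int_0^\infty G(\tau,s)\,d\mathsf M^\tau(s)\,\varphi(\tau)\,d\tau=\mathbb E\sum_{i\ne j}G(T_i,T_j). \tag{2.4}
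$$

The next lemma ensures that our operators act on continuous functions. Put

$$
h_\alpha(\tau)=\int_0^\infty e^{-\alpha t}\,d\mathsf M^\tau(t),\qquad a(\alpha)=h_\alpha(\ell)=\int_0^\infty e^{-\alpha t}\varphi(t)\,dt,
$$

and note that $a(\frac12)=a$.

**Lemma 2.2.** *The limit $\mathsf M^\infty$ exists. If $a(\alpha)<\infty$, then $h_\alpha\in\mathbf C(\mathcal S)$.*

*Proof.* Let $u_k(s)=\mathbb E^kf(Z_s)$ and $\psi_k=f(k)u_{k+1}/u_k$. Then $\psi_k(0)=f(k+1)$, and $\psi_k\ge f(k)$ because $Z$ is stochastically increasing in its starting point. Weighting by $f(Z_\tau)$ is the Doob transform by $u_k(\tau-t)$. Hence $Z^{[\tau]}_t-\mathbf 1\{t\ge\tau\}$ is a birth process whose rate in state $k$ at time $t$ is $\psi_k((\tau-t)^+)$.

We claim that $\psi_k$ is nonincreasing. Let $Y,\tilde Y$ be independent copies of $Z$ started in $k$ and $k+1$. By (2.1),

$$
(u_{k+1}'u_k-u_k'u_{k+1})(s)=\mathbb E\big[f(Y_s)f(\tilde Y_s)\big(\Delta f(\tilde Y_s)-\Delta f(Y_s)\big)\big].
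$$

Paths that meet by time $s$ contribute zero, since exchanging them after their first meeting reverses the sign. All other paths have $Y_s<\tilde Y_s$, and by concavity they contribute at most zero. This proves the claim. In particular $\psi_k(\infty)$ exists, so the rates also make sense for $\tau=\infty$.

Take independent standard exponential variables $E_0,E_1,\dots$. Construct the birth times for all $\tau\in[0,\infty]$ at once by $T_0^\tau=0$ and

$$
\int_{T_k^\tau}^{T_{k+1}^\tau}\psi_k((\tau-t)^+)\,dt=E_k .
$$

The integrand lies in $[f(k),f(k+1)]$ and is continuous and nonincreasing in $\tau\in[0,\infty]$. By induction, each $T^\tau_k$ is continuous and nondecreasing in $\tau$. So the finite sums $\mathsf M^\tau(t)=\sum_{k\ge1}\mathbb P(T_k^\tau\le t)$ decrease to $\sum_{k\ge1}\mathbb P(T_k^\infty\le t)$ as $\tau\to\infty$, and

$$
h_\alpha(\tau)=\mathbb E\sum_{k\ge1}e^{-\alpha T_k^\tau}\qquad\text{for all }\tau\in[0,\infty].
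$$

Dominated convergence gives continuity provided $h_\alpha(0)<\infty$. For $\tau=0$ the rates are $f(k+1)$, and therefore $a(\alpha)=\frac{f(0)}{f(0)+\alpha}(1+h_\alpha(0))$. This completes the proof. ∎

### 2.3. Comparing the degree evolution with the birth process

A *star* is a finite nonempty set of positive numbers. Its least element is its *centre* and the others are its *leaves*. The network $\mathcal G_N$ is encoded by the independent stars

$$
S_m=\{m\}\cup\{n\le N: n\to m\},\qquad m=1,\dots,N.
$$

For a star $s=\{x_0<\dots<x_k\}\subset(0,1)$ put $x_{k+1}=1$ and

$$
J(s)=\prod_{i=1}^k\frac{f(i-1)}{x_i}\ \prod_{i=0}^k\Big(\frac{x_i}{x_{i+1}}\Big)^{f(i)}.
$$

Substituting $x_i=x_0e^{t_i}$ in $j_{\log(1/x_0)}$ shows that, for fixed $x_0$, this is the density of the set $\{x_0e^{T_i}:i\ge1\}\cap(0,1)$.

We shall twice use the following form of Scheffé's lemma. For nonnegative weights on a countable set with $\sum_iP_N(i)\le1=\sum_iP(i)$,

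$$
\liminf_{N\to\infty}P_N(i)\ge P(i)\ \text{ for all } i\quad\Longrightarrow\quad\sum_i|P_N(i)-P(i)|\to0. \tag{2.5}
$$

Indeed, the last sum is at most $2\sum_i(P(i)-P_N(i))^+$, which tends to zero by dominated convergence.

Let $\pi_{m,n}$ be the probability of the edge $n\to m$, with $\pi_{m,n}=0$ for $m\ge n$.

**Lemma 2.3.** *(a) If $0<x_0<\dots<x_k<1$ and $n_i=\lceil Nx_i\rceil$, then*

$$
N^k\,\mathbb P\big(S_{n_0}=\{n_0,\dots,n_k\}\big)\to J(\{x_0,\dots,x_k\}).
$$

*(b) As $n\to\infty$, we have $\max_m\pi_{m,n}\to0$ and $\sum_m\pi_{m,n}\to\Lambda$.*

*Proof.* (a) For large $N$, with $n_{k+1}=N+1$, the probability equals

$$
\prod_{i=1}^k\frac{f(i-1)}{n_i-1}\ \prod_{i=0}^k\ \prod_{n_i<n<n_{i+1}}\Big(1-\frac{f(i)}{n-1}\Big),
$$

and the innermost product tends to $(x_i/x_{i+1})^{f(i)}$.

(b) We have $\pi_{m,N+1}=\mathbb Ef(\mathcal Z[m,N])/N\le CN^{\kappa-1}$ by (2.2). Now fix $x\in(0,1)$. Write the sum over the possible leaves in (a) as an integral over $x_1,\dots,x_k$. Fatou's lemma gives

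$$
\liminf_{N\to\infty}\mathbb P(\mathcal Z[\lceil Nx\rceil,N]=k)\ge\mathbb P(Z_{\log(1/x)}=k)\qquad\text{for all }k.
$$

By (2.5), $\mathcal Z[\lceil Nx\rceil,N]$ converges in law to $Z_{\log(1/x)}$. Second moments are bounded by Lemma 2.1, so $\mathbb Ef(\mathcal Z[\lceil Nx\rceil,N])\to\varphi(\log(1/x))$. These expectations are at most $Cx^{-\kappa}$, and hence

$$
\sum_m\pi_{m,N+1}=\int_0^1\mathbb Ef(\mathcal Z[\lceil Nx\rceil,N])\,dx\to\int_0^1\varphi(\log(1/x))\,dx=\Lambda .\qquad∎
$$

## 3. The operators $A_\alpha$ and survival of the tree

**Lemma 3.1.** *(a) If $A_\alpha$ is well defined, then it is compact, and there is $v\in\mathbf C(\mathcal S)$ with $v\ge1$ and $A_\alpha v=\rho(A_\alpha)v$.*

*(b) If $a<\infty$, then $A_{1/2}$ is well defined and $\rho(A_{1/2})=a+\sqrt b<\infty$.*

*Proof.* With $\lambda(g)=\int g(t)e^{\alpha t}\,d\mathsf M(t)$ we have

$$
A_\alpha g=\lambda(g)\,\mathbf 1+g(\ell)\,h_\alpha .
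$$

So $A_\alpha$ is well defined exactly when $\lambda(\mathbf 1)=a(1-\alpha)$ is finite and $h_\alpha\in\mathbf C(\mathcal S)$. In that case it is bounded and has rank at most two, so it is compact. Its range consists of functions $x\mathbf 1+yh_\alpha$, and it acts on the coefficients $(x,y)$ by the positive matrix

$$
B_\alpha=\begin{pmatrix}a(1-\alpha)&b(\alpha)\\1&a(\alpha)\end{pmatrix},\qquad b(\alpha):=\lambda(h_\alpha)=\mathbb E\sum_{i\ne j}e^{-(1-\alpha)T_i-\alpha T_j}.
$$

The last equality is (2.4). It follows that $\rho(A_\alpha)\le\rho(B_\alpha)$. The Perron eigenvector $(1,y)$ of $B_\alpha$ gives the eigenfunction $v=\mathbf 1+yh_\alpha\ge1$ with eigenvalue $\rho(B_\alpha)$. This proves (a).

If $a<\infty$, then $A_{1/2}$ is well defined by Lemma 2.2, and $B_{1/2}$ has eigenvalues $a\pm\sqrt b$. This proves (b). ∎

**Remark 3.2.** The minimiser of $\alpha\mapsto\rho(A_\alpha)$, which features in the near-critical analysis of [9], is always $\frac12$. We do not need this, but it is quickly seen. The number $\rho=\rho(A_\alpha)$ satisfies $(\rho-a(\alpha))(\rho-a(1-\alpha))=b(\alpha)$, with both factors positive. The inequality of arithmetic and geometric means gives $a(\alpha)+a(1-\alpha)\ge2a$, then $b(\alpha)\ge b$ on pairing $(i,j)$ with $(j,i)$, and finally $\rho-a\ge\sqrt{b(\alpha)}\ge\sqrt b$.

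**Lemma 3.3 (Extinction).** *If some $A_\alpha$ is well defined with $\rho(A_\alpha)\le1$, then $p(f)=0$.*

*Proof.* Take $v$ from Lemma 3.1 and condition on the position of the root. Give a particle of type $\tau$ at position $x$ the weight $e^{-\alpha x}v(\tau)$. The expected total weight of its children is $e^{-\alpha x}A_\alpha v(\tau)\le e^{-\alpha x}v(\tau)$. So the total weights of the generations of the IBRW form a nonnegative supermartingale, and they are almost surely bounded. As $v\ge1$, the set of all positions is almost surely bounded below.

Now fix $K\in\mathbb N$. Whatever its type, a particle of $\mathfrak T$ has a child in $(-\infty,-K)$ with probability at least $c=1-e^{-(\Lambda-\mathsf M(K))}>0$. Hence the probability that generations $0,\dots,n$ of $\mathfrak T$ are all nonempty and contained in $[-K,0]$ is at most $(1-c)^n$. Since generations are finite, $\mathfrak T$ is almost surely either finite or unbounded below. The second alternative has been excluded. ∎

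**Lemma 3.4 (Survival).** *If $1<a+\sqrt b\le\infty$, then $p(f)>0$.*

*Proof.* Code each line of descent in the IBRW by a word in the letters $\mathtt L$ and $\mathtt R$, for left and right steps. Call the pair $\mathtt{LR}$ a *turn*. The *successors* of a particle of type $\ell$ are those descendants whose line from it ends with its first turn. Their words are

$$
\mathtt R^i\,\mathtt L^j\,(\mathtt{LR}),\qquad i,j\ge0.
$$

Successors have type $\ell$, none descends from another, and being a successor depends only on the ancestral line. By the branching property they start independent copies of the IBRW. Taking successors repeatedly thus defines a branching random walk with a single type. Let $\mu$ be the intensity of its displacements, and put $\nu(dx)=e^{-x/2}\mu(dx)$.

*Step 1: $\nu$ is symmetric and has mass greater than one.* Weighting by $e^{-x/2}$ commutes with convolution, so we can treat the pieces of a word separately.

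* A step $\mathtt R$ from type $\ell$ has weighted intensity $\sigma(dt)=e^{-t/2}\varphi(t)\,dt$ on $(0,\infty)$. Its mass is $a$.
* A step $\mathtt L$ from any type goes to $-t$ with weighted intensity $e^{t/2}e^{-t}\varphi(t)\,dt$. This is the reflection $\check\sigma$ of $\sigma$.
* A turn from any type goes to $t-\tau$ with weighted intensity $e^{-(t-\tau)/2}\,d\mathsf M^\tau(t)\,e^{-\tau}\varphi(\tau)\,d\tau$. By (2.4), the resulting measure $\eta$ satisfies
$$
\int g\,d\eta=\mathbb E\sum_{i\ne j}e^{-(T_i+T_j)/2}g(T_j-T_i).
$$
Exchanging $i$ and $j$ shows that $\eta$ is symmetric. Its mass is $b$.

These measures may be infinite, but they are countable sums of finite measures, so Tonelli's theorem applies. We conclude that

$$
\nu=\sum_{i,j\ge0}\sigma^{*i}*\check\sigma^{*j}*\eta
$$

is symmetric. Its mass is infinite if $a\ge1$, and is $b/(1-a)^2>1$ otherwise.

*Step 2: an embedded Galton–Watson process.* Choose a finite measure $\nu'\le\nu$ with bounded support and mass $\theta>1$. After averaging it with its reflection, we may assume that $\nu'$ is symmetric. Let $(\xi_n)$ be the random walk with step law $\nu'/\theta$, so that $\mathbb E|\xi_n|=O(\sqrt n)$. By symmetry and Jensen's inequality,

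$$
\mu^{*n}((-\infty,0])\ge\theta^n\,\mathbb E\big[e^{\xi_n/2};\,\xi_n\le0\big]\ge\tfrac12\theta^n\,\mathbb Ee^{-|\xi_n|/2}\ge\tfrac12\theta^ne^{-O(\sqrt n)}.
$$

Fix $n$ for which this exceeds one. Given a particle of type $\ell$ at position $x$, *select* those of its $n$th generation successors which lie in $(-\infty,x]$ and whose entire line from it in the IBRW stays in $(-\infty,x+K]$. By monotone convergence we can fix $K$ so large that the mean number selected exceeds one.

Start from the root and repeat the selection from each selected particle. This gives a Galton–Watson process whose law does not depend on the position of the root, and it survives with positive probability. No selected particle lies to the right of the root. So if the root lies in $(-\infty,-K)$, which has probability $e^{-K}$, then none of the lines involved enters $(0,\infty)$, and all selected particles belong to $\mathfrak T$. ∎

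## 4. The giant component

Let $X_N(k)$ be the number of vertices of $\mathcal G_N$ in components with at least $k$ vertices.

**Proposition 4.1 (Sprinkling by growth).** *For every $0<\varepsilon<1$ there is $k$ such that, with $n=\lfloor(1-\varepsilon)N\rfloor$,*

$$
\#\mathcal C_N^{(1)}\ge X_n(k)-2\varepsilon N\qquad\text{with high probability.}
$$

*Proof.* Put $\delta=(1-e^{-\varepsilon f(0)})^2$ and take $k\ge1/(\delta\varepsilon)$. Condition on $\mathcal G_n$, and let $D$ be the union of its components with at least $k$ vertices. We may assume that $\#D>2\varepsilon N$. A *split* is a partition of $D$ into two unions of such components, each with at least $\varepsilon N$ vertices. There are at most $2^{N/k}$ splits.

Given the past, each of the vertices $n+1,\dots,N$ links to the vertices of $D$ independently, with probabilities at least $f(0)/N$. It therefore links to both parts of a given split with conditional probability at least $\delta$. So the probability that some split is bridged by none of the new vertices is at most

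$$
2^{N/k}(1-\delta)^{\varepsilon N}\le(2/e)^{\delta\varepsilon N}\to0.
$$

Suppose that every component of $\mathcal G_N$ has fewer than $\#D-2\varepsilon N$ vertices. Collect the intersections of these components with $D$, one at a time, until their union first has at least $\varepsilon N$ vertices. This union has fewer than $\#D-\varepsilon N$ vertices. Together with its complement in $D$, it forms a split that is not bridged. ∎

## 5. The neighbourhood of a typical vertex

In this section we replace each position $x$ in $\mathfrak T$ by $e^x$. Almost surely the particles then occupy distinct points of $(0,1)$, and we identify them with these points. The root is uniformly distributed.

The *star of a particle* consists of the particle and those of its neighbours in $\mathfrak T$ that lie to its right. For a left child these neighbours include the parent. The reproduction rules now take the following form.

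**(R1)** The leaves of the star $s$ of a particle of type $\ell$ have density $J(s)$.

**(R2)** The stars of the left children of a particle $y$ form a Poisson process on the stars $s$ having $y$ as a leaf. Its intensity is $J(s)\prod_{x\in s\setminus\{y\}}dx$, and the total mass is $\Lambda$.

Rule (R1) was noted in Section 2.3. For (R2), left children $x=ye^{-\tau}$ occur with intensity $e^{-\tau}\varphi(\tau)\,d\tau=\varphi(\tau)\,dx/y$, which has mass $\Lambda$. By (2.3), the leaves other than $y$ in the star $s$ of such a child have density $yJ(s)/\varphi(\tau)$. The product of the two is $J(s)$, and (R2) follows from the marking theorem.

We explore $\mathfrak T$ from its root, and $\mathcal G_N$ from an independent uniformly chosen root $V$, by revealing whole stars. Let $U_0$ consist of the root. Given $U_r$, let $\mathcal F_r$ be the family of all stars meeting $U_r$, and let $U_{r+1}\supset U_r$ be their union.

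The *shape* of $\mathcal F_r$ is this family, with the root marked, after the points of $U_{r+1}$ have been relabelled $1,2,\dots$ in increasing order. There are countably many shapes. A shape determines which labels belong to each of $U_0,\dots,U_r$.

**Proposition 5.1.** *For every $r$, the law of the shape of $\mathcal F_r$ in $(\mathcal G_N,V)$ converges in total variation to its law in $\mathfrak T$.*

*Proof.* Fix a shape $H$ that has positive probability in $\mathfrak T$. Let $1,\dots,k$ be its labels, $o$ its root, and $U$ the set of labels belonging to $U_r$. For $s\in H$ write $x_s=\{x_i:i\in s\}$, and define $n_s$ similarly.

*The tree.* Generate $\mathcal F_r$ by visiting the particles of $U_0,U_1\setminus U_0,\dots,U_r\setminus U_{r-1}$ in turn. A visit reveals the Poisson family in (R2) and, for a particle of type $\ell$, the independent star in (R1). Any other star containing the particle was revealed when the particle was found. Each new star contains exactly one point known before, so

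$$
\sum_{s\in H}(\#s-1)=k-1. \tag{5.1}
$$

The density of a Poisson family of stars, listed in the order of their centres, is $e^{-\Lambda}$ times the product of their intensities. Multiplying the densities of all visits gives

$$
\mathbb P(\text{shape }H\text{ in }\mathfrak T)=\int_{0<x_1<\dots<x_k<1}e^{-\Lambda\#U}\prod_{s\in H}J(x_s)\,dx. \tag{5.2}
$$

*The network.* For $1\le n_1<\dots<n_k\le N$, let $E(n_1,\dots,n_k)$ be the event that

* $V=n_o$;
* $S_{\min n_s}=n_s$ for every $s\in H$;
* all other stars avoid $\{n_i:i\in U\}$.

On this event $\mathcal F_r=\{n_s:s\in H\}$. So these events are disjoint, and each implies that the shape is $H$.

The stars of $H$ have distinct centres, and every $i\in U$ is one of these centres. Any other star $S_m$ can thus contain $n_i$, for $i\in U$, only as a leaf. By independence of the stars and a union bound,

$$
\mathbb P(E(n_1,\dots,n_k))\ge\frac1N\prod_{s\in H}\mathbb P(S_{\min n_s}=n_s)\ \prod_{m=1}^N\Big(1-\sum_{i\in U}\pi_{m,n_i}\Big)^+ .
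$$

Take $n_i=\lceil Nx_i\rceil$ with $0<x_1<\dots<x_k<1$. The last product tends to $e^{-\Lambda\#U}$ by Lemma 2.3(b). By Lemma 2.3(a) and (5.1), $N^k$ times the right-hand side therefore tends to the integrand in (5.2). Writing the sum over $n_1<\dots<n_k$ as an integral and applying Fatou's lemma, we get

$$
\liminf_{N\to\infty}\mathbb P(\text{shape }H\text{ in }\mathcal G_N)\ge\mathbb P(\text{shape }H\text{ in }\mathfrak T).
$$

The right-hand sides sum to one, because $\mathcal F_r$ is almost surely finite in $\mathfrak T$. Now apply (2.5). ∎

## 6. The variance of the number of vertices in large components

We use the Efron–Stein inequality in the form given by Steele [16]. Let $X$ be a square-integrable function of finitely many independent variables, and let $X^{(m)}$ be its value after the $m$th variable is replaced by an independent copy. Then $\operatorname{var}X\le\frac12\sum_m\mathbb E(X-X^{(m)})^2$.

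**Proposition 6.1.** *For every $k$, we have $X_N(k)/N\to\mathbb P(\#\mathfrak T\ge k)$ in probability.*

*Proof.* The sets $U_r$ grow strictly until they fill the component of the root. So the shape of $\mathcal F_k$ determines whether that component has at least $k$ vertices. By Proposition 5.1,

$$
\mathbb EX_N(k)/N=\mathbb P(\#\mathcal C_N(V)\ge k)\to\mathbb P(\#\mathfrak T\ge k).
$$

Adding or deleting an edge changes $X_N(k)$ by at most $2k$. Resampling $S_m$ deletes $\mathcal Z[m,N]$ edges and adds a number of edges with the same law. By the Efron–Stein inequality and Lemma 2.1,

$$
\operatorname{var}X_N(k)\le8k^2\sum_{m=1}^N\mathbb E\,\mathcal Z[m,N]^2\le Ck^2N^\kappa\sum_{m=1}^N(N/m)^\kappa\le Ck^2N^{1+\kappa}=o(N^2).
$$

Chebyshev's inequality completes the proof. ∎

## 7. Proof of Theorems 1.1, 1.3 and 1.4

*Proof of Theorem 1.4.* Apply Proposition 6.1 to both terms of $X_N(k)-X_N(k+1)$. ∎

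*Proof of Theorem 1.3.* Let $0<\varepsilon<1$, and recall that $\mathbb P(\#\mathfrak T\ge k)$ decreases to $p(f)$. For every $k$ we have $\#\mathcal C_N^{(1)}+\#\mathcal C_N^{(2)}\le X_N(k)+2k$. Taking $k$ large in Proposition 6.1 gives, with high probability,

$$
\#\mathcal C_N^{(1)}+\#\mathcal C_N^{(2)}\le(p(f)+\varepsilon)N .
$$

Next take $k$ and $n$ as in Proposition 4.1, and apply Proposition 6.1 to $\mathcal G_n$. With high probability,

$$
\#\mathcal C_N^{(1)}\ge(p(f)-\varepsilon)n-2\varepsilon N\ge(p(f)-5\varepsilon)N .
$$

As $\varepsilon$ is arbitrary, both limits follow. ∎

*Proof of Theorem 1.1.* By Theorem 1.3, statement (i) is equivalent to $p(f)=0$. Thus (i) implies (iii) by Lemma 3.4. Next, (iii) implies (ii), with $\alpha=\frac12$, by Lemma 3.1. Finally, (ii) implies (i) by Lemma 3.3. ∎

## 8. Proof of Theorem 1.2

Decide whether an edge is kept at the time it is created. Let $\mathfrak T^q$ be the component of the root after percolation on $\mathfrak T$.

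*The network.* The family $\mathcal F_k$ records all edges within distance $k$ of the root. So, given the unpercolated rooted graph, the probability that the percolated component of the root has at least $k$ vertices is a function of the shape of $\mathcal F_k$. Proposition 5.1 therefore gives convergence of the mean in Proposition 6.1, with $\mathfrak T^q$ in place of $\mathfrak T$. The variance bound is unchanged, because the percolated stars are independent subsets of the original ones. The proof of Proposition 4.1 applies with $qf(0)$ in place of $f(0)$, where the past now includes the removed edges. As in Section 7, the proportion of vertices in the largest percolated component tends to $\mathbb P(\#\mathfrak T^q=\infty)$.

*The tree.* Percolation multiplies every offspring intensity by $q$, and left children remain Poisson. If $q(a+\sqrt b)\le1$, then Lemma 3.1 gives $v\ge1$ with $qA_{1/2}v\le v$. The proof of Lemma 3.3, with $c=1-e^{-q(\Lambda-\mathsf M(K))}$, then shows that $\mathfrak T^q$ is almost surely finite. If $q(a+\sqrt b)>1$, the proof of Lemma 3.4 applies with $q\sigma$ and $q^2\eta$ in place of $\sigma$ and $\eta$, and $\mathfrak T^q$ is infinite with positive probability. This proves the first assertion.

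*Robustness.* By the first assertion, robustness is equivalent to $a+\sqrt b=\infty$. By Lemma 3.1(b), this is equivalent to $a=\infty$. If $\gamma\ge\frac12$, then $f(l)\ge l/2$ for all $l$. The $i$th term of the series for $a$ is then at least a positive constant times $\prod_{l=1}^{i-1}\frac l{l+1}=1/i$, so $a=\infty$. If $\gamma<\frac12$, choose $\gamma'\in(\gamma,\frac12)$. Then $f(l)\le\gamma'l$ for large $l$, the $i$th term is $O(i^{-1/(2\gamma')})$, and $a<\infty$. ∎
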